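\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmq}{Remark}[section]
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\pt}{\partial_t}
\newcommand{\pal}{\partial_\alpha}
\newcommand{\pbe}{\partial_\beta}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\cd}{\frac d2}
\newcommand{\BH}[1]{\dot B^{#1}_{2,1}}
\newcommand{\ov}{\overline}
\newcommand{\sumj}{\sum_{j\in\mathbb Z}2^{j(\cd-1)}}

\begin{document}
\title[Partially diffusive systems]{Global existence for partially diffusive systems from a single energy estimate}
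\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global existence theorem of Adogbo and Danchin for symmetric hyperbolic systems with partial diffusion, in hybrid Besov spaces and under the Shizuta--Kawashima condition. The hypotheses and conclusions are unchanged.

The proof rests on one explicit quadratic form, given by the same formula at all frequencies. This form yields one estimate for the difference of two solutions. Comparing a solution with zero and with its own translates gives the Lyapunov functional and the global bounds, and comparing it with another solution gives uniqueness. No parabolic mode, Kalman hierarchy or local existence theory is needed.
\end{abstract}
\maketitle

\section*{Introduction}

We study global strong solutions, near a constant state, of $n\times n$ systems
\begin{equation}\label{sys}
S^0(U)\pt U+\sum_{\alpha=1}^dS^\alpha(U)\pal U-\sum_{\alpha,\beta=1}^d\pal\bigl(Y^{\alpha\beta}(U)\pbe U\bigr)=f(U,\nabla U)
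\end{equation}
on $\R_+\times\R^d$, $d\ge2$. The first order part is symmetric hyperbolic, and diffusion acts only on the second component of $U=(U^1,U^2)$. The equations of viscous gases and of compressible magnetohydrodynamics (MHD) are of this type, with the density as $U^1$.

For viscous heat conducting gases, small global solutions were constructed by A.~Matsumura and T.~Nishida \cite{MN}. The general theory is due to S.~Kawashima and Y.~Shizuta \cite{K,SK}. Their condition, denoted by (SK), provides a compensating matrix that transfers dissipation from $U^2$ to $U^1$, and hence global solutions in Sobolev spaces of high order. K.~Beauchard and E.~Zuazua \cite{BZ} later built Lyapunov functionals from the Kalman rank condition. In another direction, R.~Danchin \cite{D} solved the barotropic Navier--Stokes equations in critical Besov spaces, with one more derivative on the density than on the velocity in high frequencies.

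J.-P.~Adogbo and R.~Danchin \cite[Theorem 2.1]{AD} obtained a result with the same gap in regularity for the whole class \eqref{sys}. They treat low frequencies with a Beauchard--Zuazua functional. In high frequencies they introduce a new unknown, the parabolic mode, and construct a second such functional for a reduced system on $U^1$. The three resulting estimates are combined at a large frequency threshold. Existence and uniqueness are then drawn from the local theory and continuation criterion of \cite{ADloc}. The recent $L^p$ extension by Adogbo \cite{A}, which needs more structure, uses the parabolic mode and a Beauchard--Zuazua functional as well.

Our purpose is to prove \cite[Theorem 2.1]{AD} in full by a shorter argument, which has two ingredients.
\begin{itemize}
\item A single quadratic form in the original unknowns is dissipated at every frequency and already carries the extra derivative on $U^1$. Its construction comes down to one product of block matrices (Lemma \ref{lem:Q}).
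\item The norm in the theorem is a weaker norm applied to the solution and to its gradient. Since the system is translation invariant, a stability estimate in the weaker norm contains all the a priori bounds (Propositions \ref{prop:diff} and \ref{prop:lyap}).
\end{itemize}
These estimates hold without change for the Friedrichs approximations, which are ordinary differential equations. From the theory of Besov spaces we only use the textbook inequalities listed in the appendix. The two further theorems of \cite{AD}, on decay rates and on rougher data for a subclass of systems, are not treated here.

Several ideas come from earlier work. Our quadratic form extends to general systems the one used for the Navier--Stokes equations in \cite{D}, whose cancellation goes back to Ya.~I.~Kanel' \cite{Ka}. The weaker norm, and the recovery of parabolic smoothing after damping, are also taken from \cite{D}. The matrix $A_{12}Z^{-1}A_{21}$ below, and the fact that it inherits (SK), appear in \cite{AD}. Our compensating matrix is an observability Gramian, a standard object of control theory (see \cite{RG} for its use in hypocoercivity). A different closed formula for a compensating matrix was given by J.~Humpherys \cite{H}. Difference quotients and the Friedrichs scheme are classical.

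Section \ref{sec:ass} contains the hypotheses and the construction of the functional. The theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. In Section \ref{sec:fluid} we compute the functional for compressible fluids.

\medbreak\noindent{\bf Notation.}
Superscripts $1$ and $2$ on a vector label its two components. We write $u\cdot v$ for the Hermitian product of vectors, $\|\cdot\|$ for the norm of $L^2(\R^d)$, and $\langle\cdot,\cdot\rangle$ for the real part of its inner product. The dyadic block $z_j=\Dj z$ has spectrum in $\mathcal C_j=\{\frac342^j\le|\xi|\le\frac832^j\}$. We set
\[
\B^k=\BH{\cd+k},\qquad |z|_k=\sum_{j\in\mathbb Z}2^{j(\cd+k)}\|z_j\|.
\]
The positive constants $c$ and $C$, and those implicit in $\simeq$, depend only on $d$ and on the matrices $S^\alpha$, $Y^{\alpha\beta}$ at the reference state. The constant $C_*$, and those implicit in $\lesssim$, may also depend on the coefficients and on $f$ near that state.

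\section{Assumptions and method}\label{sec:ass}

\subsection{Structure of the system}
The coefficients of \eqref{sys} are real and smooth on an open set $\mathcal U\subset\R^{n_1}\times\R^{n_2}$. We fix $\ov U\in\mathcal U$, set $V=U-\ov U$, and mark values at $\ov U$ with a bar. The hypotheses are those of \cite{AD}.

\medbreak\noindent{\bf Assumption D.} For every $U\in\mathcal U$:
\begin{itemize}
\item[(D1)] $S^0=\diag(S^0_{11},S^0_{22})$ is symmetric positive definite;
\item[(D2)] $S^1,\dots,S^d$ are symmetric;
\item[(D3)] $Y^{\alpha\beta}=\diag(0,Z^{\alpha\beta})$, and for some $c_1(U)>0$,
\[
\sum_{\alpha,\beta}\xi_\alpha\xi_\beta\,Z^{\alpha\beta}(U)\zeta\cdot\zeta\ge c_1(U)|\xi|^2|\zeta|^2,\qquad \xi\in\R^d,\ \zeta\in\R^{n_2};
\]
\item[(D4)] $f^1=0$, and $f^2$ is a quadratic form in $\nabla U$ with coefficients smooth in $U$.
\end{itemize}

\noindent{\bf Condition (SK).} For every $\omega\in\mathbb S^{d-1}$, no eigenvector of $(\ov S^0)^{-1}\sum_\alpha\omega_\alpha\ov S^\alpha$ lies in the kernel of $\sum_{\alpha,\beta}\omega_\alpha\omega_\beta\ov Y^{\alpha\beta}$.
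\medbreak

Take $(\ov S^0)^{1/2}V$ as the new unknown and multiply the system by $(\ov S^0)^{-1/2}$. This preserves both hypotheses, so \emph{we assume from now on that $\ov S^0=I$}. With $\xi=\rho\omega$ and $\rho=|\xi|$, the symbol of the linearized operator is $\Lambda(\xi)=i\rho A(\omega)+\rho^2B(\omega)$, where
\[
A=\sum_\alpha\omega_\alpha\ov S^\alpha=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad
B=\begin{pmatrix}0&0\\0&Z\end{pmatrix},\qquad Z=\sum_{\alpha,\beta}\omega_\alpha\omega_\beta\ov Z^{\alpha\beta}.
\]
The matrix $Z$ need not be symmetric. Separating real and imaginary parts in (D3) gives
\begin{equation}\label{ell}
\Re(Z\zeta\cdot\zeta)\ge c|\zeta|^2,\qquad\zeta\in\C^{n_2}.
\end{equation}

Let $\partial_0=\pt$ and $\partial=(\partial_0,\dots,\partial_d)$. Introduce the symmetric matrices
\[
a^\alpha(V)=S^\alpha_{11}(U)-\ov S^\alpha_{11}\quad(0\le\alpha\le d),\qquad\text{and write}\quad a\cdot\partial=\sum_{\alpha=0}^da^\alpha\pal .
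\]
After multiplication of its second line by $S^0_{22}(U)^{-1}$, System \eqref{sys} reads
\begin{equation}\label{sysV}
\pt V+\Lambda(D)V+\binom{a(V)\cdot\partial V^1}{0}=G(V).
\end{equation}
We only need the form of the right-hand side:
\begin{equation}\label{G}
G^1=\sigma(V)\nabla V^2,\qquad G^2=\sigma(V)\nabla V+\sigma(V)\nabla^2V^2+\tau(V)\,\nabla V\otimes\nabla V.
\end{equation}
Here $\sigma$ and $\tau$ stand for various smooth tensor-valued functions, with $\sigma(0)=0$.

\subsection{A quadratic form for all frequencies}
For $\omega\in\mathbb S^{d-1}$, define
\begin{gather*}
M=\tfrac12A_{12}\bigl(Z^{-1}+(Z^{-1})^*\bigr)A_{21},\qquad
K=\int_0^\infty e^{-s}\,e^{-isA_{11}}Me^{isA_{11}}\,ds,\\
R=-iA_{12}Z^{-1},\qquad \Gamma=\begin{pmatrix}K&R\\R^*&0\end{pmatrix},\qquad \Pi=\begin{pmatrix}I&0\\0&0\end{pmatrix}.
\end{gather*}
The matrix $\Gamma(\omega)$ is Hermitian and continuous in $\omega$. We extend it to $\xi\ne0$ by homogeneity of degree $0$.

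\begin{lem}\label{lem:Q}
The matrix $Q(\xi)=\Pi+|\xi|^{-1}\Gamma(\xi)$ satisfies
\[
2\Re(Q\Lambda v\cdot v)\ge c|v^1|^2-C|v^2|^2\qquad\text{for all }\xi\ne0,\ v\in\C^n.
\]
\end{lem}

\begin{proof}
We first show that $K$ is positive definite. By \eqref{ell},
\[
M\phi\cdot\phi=\Re(Z^{-1}A_{21}\phi\cdot A_{21}\phi)\ge c|Z^{-1}A_{21}\phi|^2 .
\]
Hence $K\ge0$, and $K\phi\cdot\phi=0$ forces $A_{21}e^{isA_{11}}\phi=0$ for all $s\ge0$. In that case, decompose $\phi=\sum_\kappa\phi_\kappa$ along the eigenspaces of $A_{11}$. The functions $e^{is\kappa}$ are linearly independent, so $A_{21}\phi_\kappa=0$ for each eigenvalue $\kappa$. Thus $v=(\phi_\kappa,0)$ satisfies $Av=\kappa v$ and $Bv=0$, and (SK) gives $\phi_\kappa=0$. By compactness of the sphere, $K\ge cI$.

Next, differentiate the integrand of $K$ in $s$ and integrate over $(0,\infty)$. This gives
\begin{equation}\label{Kid}
i(KA_{11}-A_{11}K)=K-M.
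\end{equation}

Finally, $\Pi B=0$ and $RZ=-iA_{12}$, so that
\[
Q\Lambda=\rho\,(i\Pi A+\Gamma B)+i\Gamma A=\rho\begin{pmatrix}iA_{11}&0\\0&0\end{pmatrix}+i\Gamma A .
\]
The first term is skew-Hermitian, and the second is bounded independently of $\xi$. The upper left block of $i\Gamma A$ is $iKA_{11}+A_{12}Z^{-1}A_{21}$. By \eqref{Kid}, twice its Hermitian part is $K+M\ge cI$. The other blocks contribute at most $C|v||v^2|$, and Young's inequality concludes.
\end{proof}

For $j\in\mathbb Z$ and $\xi\in\mathcal C_j$, set
\[
P_j(\xi)=I+\delta4^jQ(\xi).
\]
Since the lower right block of $\Gamma$ vanishes,
\[
\delta4^j|\xi|^{-1}|\Gamma v\cdot v|\le C\delta2^j|v^1||v|\le C\sqrt\delta\,\bigl(|v|^2+\delta4^j|v^1|^2\bigr).
\]
Moreover, $\Re(\Lambda v\cdot v)\ge c4^j|v^2|^2$ by \eqref{ell}, which absorbs the negative term of Lemma \ref{lem:Q} when $\delta$ is small. We can therefore fix $\delta\in(0,1]$, independent of $j$, so that on $\mathcal C_j$
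\begin{gather}
P_jv\cdot v\ge\tfrac34\bigl(|v|^2+\delta4^j|v^1|^2\bigr),\qquad P_jv\cdot v\le\tfrac54\bigl(|v|^2+\delta4^j|v^1|^2\bigr),\label{Pequiv}\\
2\Re(P_j\Lambda v\cdot v)\ge c\,4^j|v|^2.\label{Pdiss}
\end{gather}

\subsection{The norms and the Lyapunov functional}
For $z=(z^1,z^2)\in L^2$, let
\[
X_j(z)=(1+2^j)\|z^1\|+\|z^2\|,\qquad \cD_j(z)=\min(2^j,4^j)\|z^1\|+4^j\|z^2\|.
\]
The basic norm and its dissipation rate are
\[
\|w\|_X=\sumj X_j(w_j)\simeq|w|_{-1}+|w^1|_0,\qquad\|w\|_{\cD}=\sumj\cD_j(w_j)\ge|w^2|_1 .
\]
Adding one derivative gives the norms of the theorem:
\begin{align*}
\|V\|_{X_+}&=\|V\|_X+\sum_{k=1}^d\|\partial_kV\|_X\simeq|V|_{-1}+|V|_0+|V^1|_1,\\
\|V\|_{\cD_+}&=\|V\|_{\cD}+\sum_{k=1}^d\|\partial_kV\|_{\cD}\simeq|V|_1+|V^2|_2 .
\end{align*}
We have $4^j\|z\|^2\le X_j(z)\cD_j(z)$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{interp}
|w|_0^2\le\|w\|_X\|w\|_{\cD},\qquad |V|_0^2+|V|_1^2\le C\|V\|_{X_+}\|V\|_{\cD_+}.
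\end{equation}

Let $a^0$ be a symmetric matrix field with $\|a^0\|_{L^\infty}\le\frac14$. For $z$ with spectrum in $\mathcal C_j$, set
\begin{equation}\label{HN}
\begin{aligned}
H_j(z)&=\langle P_j(D)z,z\rangle+(1+\delta4^j)\langle a^0z^1,z^1\rangle,\\
N_j(z)&=\sqrt{H_j(z)}+\theta\min(1,2^j)\|z^2\|.
\end{aligned}
\end{equation}
The constant $\theta\in(0,1]$ is fixed in Proposition \ref{prop:block}. By \eqref{Pequiv}, $\sqrt{H_j}\simeq N_j\simeq X_j$. For $V$ small in $L^\infty$, we take $a^0=a^0(V)$ and define
\begin{equation}\label{L}
\cN_V(w)=\sumj N_j(w_j),\qquad \cL(V)=\cN_V(V)+\sum_{k=1}^d\cN_V(\partial_kV).
\end{equation}
Then $\cN_V(w)\simeq\|w\|_X$ and $\cL(V)\simeq\|V\|_{X_+}$.

\section{Main result}\label{sec:main}

Note that $X_+=\bigl(\BH{\cd-1}\cap\BH{\cd+1}\bigr)\times\bigl(\BH{\cd-1}\cap\BH{\cd}\bigr)$ with equivalent norms. Let $E$ be the space of bounded continuous functions $V:\R_+\to X_+$ such that $\int_0^\infty\|V\|_{\cD_+}\,dt<\infty$. By a solution in $E$ we mean a function $V\in E$ such that $U=\ov U+V$ takes values in $\mathcal U$, $\pt V$ is locally integrable, and \eqref{sys} holds almost everywhere.

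\begin{thm}[Adogbo--Danchin]\label{thm}
Let $d\ge2$, and let Assumption D and Condition (SK) hold. There is $\varepsilon_0>0$ such that, for every $V_0\in X_+$ with $\|V_0\|_{X_+}\le\varepsilon_0$, System \eqref{sys} with data $\ov U+V_0$ has a unique solution $V\in E$.

The functional $\cL$ of \eqref{L} is equivalent to the norm of $X_+$, and
\begin{equation}\label{lyap}
\cL(V(t))+c\int_s^t\|V\|_{\cD_+}\le\cL(V(s))\qquad\text{for all }0\le s\le t.
\end{equation}
In particular,
\begin{equation}\label{bound}
\sup_{t\ge0}\|V(t)\|_{X_+}+\int_0^\infty\Bigl(\|V\|_{\BH{\cd+1}}+\|V^2\|_{\BH{\cd+2}}\Bigr)\le C\|V_0\|_{X_+}.
\end{equation}
\end{thm}

\begin{rmq}
Split $V$ into its low and high frequency parts $V^l$ and $V^h$. Then $V\in E$ means exactly that
\begin{gather*}
V^l\in\mathcal C_b(\R_+;\BH{\cd-1})\cap L^1(\R_+;\BH{\cd+1}),\qquad V^{1,h}\in\mathcal C_b(\R_+;\BH{\cd+1})\cap L^1(\R_+;\BH{\cd+1}),\\
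V^{2,h}\in\mathcal C_b(\R_+;\BH{\cd})\cap L^1(\R_+;\BH{\cd+2}).
\end{gather*}
This is the space of \cite[Theorem 2.1]{AD}, and \eqref{bound} is the estimate stated there. Uniqueness holds in all of $E$, with no smallness assumption on the competing solution.
\end{rmq}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{The truncated system}
Let $J$ be either the identity or the projector $J_m=\mathbf 1_{\{|\xi|\le m\}}(D)$, $m\ge1$. It is self-adjoint on $L^2$, does not increase any of our norms, and commutes with Fourier multipliers. We treat \eqref{sysV} and its approximations together by considering
\begin{equation}\label{sysJ}
\pt V+\Lambda(D)V+J\binom{a(V)\cdot\partial V^1}{0}=JG(V),\qquad JV=V.
\end{equation}
Throughout, $\|V\|_{X_+}\le\eta$, where $\eta\in(0,1]$ will be decreased finitely many times. Neither $\eta$ nor the constants depend on $J$ or on the time interval, and the constants do not depend on $\eta$.

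By \eqref{prod} and \eqref{comp}, for small $\eta$ the operator $z\mapsto J(a^0(V)z)$ has norm at most $\frac12$ on $\B^{-1}$ and on $\B^0$. So \eqref{sysJ} can be solved for the time derivative. It becomes $\pt V=\Phi(V)$, with
\begin{align*}
\Phi^1(V)&=-\bigl(I+Ja^0(V)\bigr)^{-1}J\Psi(V),\qquad \Psi(V)=\sum_{\alpha=1}^d\bigl(S^\alpha_{11}(U)\pal V^1+S^\alpha_{12}(U)\pal V^2\bigr),\\
\Phi^2(V)&=JG^2(V)-\sum_{\alpha=1}^d\bigl(\ov S^\alpha_{21}\pal V^1+\ov S^\alpha_{22}\pal V^2\bigr)+\sum_{\alpha,\beta=1}^d\ov Z^{\alpha\beta}\pal\pbe V^2 .
\end{align*}
The Neumann series shows that $J\Phi(V)=\Phi(V)$ when $JV=V$.

\begin{lem}\label{lem:nl}
Let $V$ and $V'$ have $X_+$ norm at most $\eta$ and finite $\cD_+$ norm. Set $w=V-V'$ and $p=|V|_0+|V|_1+|V'|_0+|V'|_1$. Then
\begin{align}
\|G(V)-G(V')\|_X&\lesssim p|w|_0+\eta|w^2|_1,\label{nl1}\\
|\Phi^1(V)|_{-1}+|\Phi^1(V)|_0\lesssim p,\qquad|\Phi^1(V)-\Phi^1(V')|_{-1}&\lesssim|w|_0,\label{nl2}\\
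|G(V)|_0+|\Phi(V)|_0&\lesssim\|V\|_{\cD_+},\label{nl3}\\
|\Phi(V)-\Phi(V')|_{-1}&\lesssim(1+p)|w|_0+|w^2|_1.\label{nl4}
\end{align}
\end{lem}

\begin{proof}
By \eqref{prod} and \eqref{comp},
\[
|\sigma(V)z-\sigma(V')z'|_k\lesssim|w|_0|z'|_k+|V|_0|z-z'|_k,\qquad k=-1,0.
\]
For $G^1$, apply this to $z=\nabla V^2$ with both values of $k$. For $G^2$, apply it to $z=\nabla V$ and $z=\nabla^2V^2$ with $k=-1$. In each case the result is $\lesssim p|w|_0+\eta|w^2|_1$. The difference of the quadratic terms in \eqref{G} is bounded in $\B^{-1}$ by a multiple of
\[
|w|_0|V'|_0|V'|_1+(|V|_1+|V'|_1)|w|_0\lesssim p|w|_0.
\]
This proves \eqref{nl1}.

The same rules give $|\Phi^1(V)|_k\lesssim|\Psi(V)|_k\lesssim|V|_{k+1}$ for $k=-1,0$. Furthermore,
\[
\bigl(I+Ja^0(V)\bigr)\bigl(\Phi^1(V)-\Phi^1(V')\bigr)=-J\Bigl(\Psi(V)-\Psi(V')+\bigl(a^0(V)-a^0(V')\bigr)\Phi^1(V')\Bigr),
\]
and the right-hand side has $\B^{-1}$ norm $\lesssim(1+|V'|_0)|w|_0$. This proves \eqref{nl2}.

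Next, $|G(V)|_0\lesssim|V|_0(|V|_1+|V^2|_2)+|V|_1^2\lesssim\|V\|_{\cD_+}$ by \eqref{interp}. Inequalities \eqref{nl3} and \eqref{nl4} now follow from the formulas for $\Phi$.
\end{proof}

Taking $V'=0$ in \eqref{nl4} and using \eqref{interp}, we also get
\begin{equation}\label{nl5}
|\Phi(V)|_{-1}^2\lesssim|V|_0^2+|V|_1^2\lesssim\|V\|_{\cD_+}.
\end{equation}

\begin{dfn}
A \emph{small solution} on $[0,T]$ is a function $V\in W^{1,1}(0,T;\B^{-1})$ such that $JV=V$, $\pt V=\Phi(V)$, $\sup_{[0,T]}\|V\|_{X_+}\le\eta$ and $\int_0^T\|V\|_{\cD_+}<\infty$.
\end{dfn}

When $J=I$, the equation $\pt V=\Phi(V)$ is just \eqref{sys} solved pointwise for $\pt V$. By \eqref{nl5}, any almost everywhere solution of \eqref{sys} obeying the last two bounds is thus a small solution.

\subsection{A priori estimates}
We begin with a linear estimate on one dyadic block.

\begin{propo}\label{prop:block}
There are $\theta,\varepsilon_1>0$, depending only on $d$ and $\Lambda$, with the following property. Let $a^0,\dots,a^d$ be symmetric matrix fields on $[0,T]\times\R^d$ with $\|a\|_{L^\infty}\le\varepsilon_1$ and $\partial a\in L^1(0,T;L^\infty)$. Let $z=Jz\in W^{1,1}(0,T;L^2)$ have spectrum in $\mathcal C_j$ and satisfy
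\begin{equation}\label{block}
\pt z+\Lambda(D)z+J\binom{a\cdot\partial z^1}{0}=h\in L^1(0,T;L^2).
\end{equation}
Then, for $0\le s\le t\le T$,
\[
N_j(z)(t)+c\int_s^t\cD_j(z)\le N_j(z)(s)+C\int_s^tF,\qquad F=X_j(h)+\|\partial a\|_{L^\infty}X_j(z).
\]
\end{propo}

\begin{proof}
Write $\lambda=2^j$, $P=P_j(D)$ and $r=a\cdot\partial z^1$. We pair \eqref{block} with $2Pz=2JPz$, which removes $J$, and examine each term.

By \eqref{Pdiss}, $2\langle\Lambda(D)z,Pz\rangle\ge c\lambda^2\|z\|^2$.

The first component of $Pz$ equals $(1+\delta\lambda^2)z^1+y$, with $\|y\|\le C\lambda\|z\|$. Its second component has norm at most $C(\|z^2\|+\lambda\|z^1\|)$. Hence $|\langle h,Pz\rangle|\le CX_j(h)X_j(z)$.

Since the matrices $a^\alpha$ are symmetric,
\[
2\langle r,z^1\rangle=\frac d{dt}\langle a^0z^1,z^1\rangle-\sum_{\alpha=0}^d\bigl\langle(\pal a^\alpha)z^1,z^1\bigr\rangle .
\]
Multiplied by $1+\delta\lambda^2$, this supplies the last term of $H_j$, with an error at most $C\|\partial a\|_{L^\infty}X_j(z)^2$. So far we have
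\[
\frac d{dt}H_j(z)+c\lambda^2\|z\|^2\le CFX_j(z)+C\lambda\|r\|\|z\|,
\]
where the last term comes from $\langle r,y\rangle$.

The first line of \eqref{block} gives $\|\pt z^1\|\le C\lambda\|z\|+\|r\|+\|h^1\|$. On the other hand, $\|r\|\le C\varepsilon_1(\|\pt z^1\|+\lambda\|z^1\|)$. For small $\varepsilon_1$ it follows that $\|r\|\le C\varepsilon_1(\lambda\|z\|+\|h^1\|)$, whence
\[
\lambda\|r\|\|z\|\le C\varepsilon_1\lambda^2\|z\|^2+CX_j(h)X_j(z).
\]
We fix $\varepsilon_1\le\frac14$ small enough to absorb the first term. As $\lambda\|z\|\ge c\min(1,\lambda)X_j(z)$ and $H_j\simeq X_j^2$, we arrive at
\[
\frac d{dt}H_j(z)+c\min(1,\lambda^2)H_j(z)\le CF\sqrt{H_j(z)}.
\]
Divide by $2\sqrt{H_j(z)+\epsilon}$, integrate, and let $\epsilon\to0$. This gives
\begin{equation}\label{damp}
\sqrt{H_j(z)}\,\Big|_s^t+c\min(1,\lambda^2)\int_s^tX_j(z)\le C\int_s^tF .
\end{equation}

Now pair the second line of \eqref{block} with $z^2$. By \eqref{ell} and the symmetry of $A_{22}$, the same division gives
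\begin{equation}\label{heat}
\|z^2\|\,\Big|_s^t+c\lambda^2\int_s^t\|z^2\|\le\int_s^t\bigl(C\lambda\|z^1\|+\|h^2\|\bigr).
\end{equation}
Add $\theta\min(1,\lambda)$ times \eqref{heat} to \eqref{damp}. Since $\min(1,\lambda)\lambda\|z^1\|\le\min(1,\lambda^2)X_j(z)$, the term in $z^1$ is absorbed once $\theta$ is fixed small. The remaining dissipation dominates
\[
c\min(1,\lambda^2)X_j(z)+c\min(1,\lambda)\lambda^2\|z^2\|\ge c\,\cD_j(z).\qedhere
\]
\end{proof}

Summing over the blocks gives the estimate on which everything else rests.

\begin{propo}\label{prop:diff}
Let $V$ and $V'$ be small solutions on $[0,T]$ for the same $J$. Set $w=V-V'$ and $\mu=\|V\|_{\cD_+}+\|V'\|_{\cD_+}$. If $\eta$ is small enough, then for $0\le s\le t\le T$,
\begin{equation}\label{diff}
\cN_V(w)(t)+c\int_s^t\|w\|_{\cD}\le\cN_V(w)(s)+C_*\int_s^t\mu\|w\|_X .
\end{equation}
In addition,
\begin{equation}\label{sup}
\sumj\sup_{[0,T]}X_j(w_j)\lesssim\|w(0)\|_X+\int_0^T\bigl(\|w\|_{\cD}+\mu\|w\|_X\bigr).
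\end{equation}
\end{propo}

\begin{proof}
Let $a=a(V)$, and let $p$ be as in Lemma \ref{lem:nl}. By \eqref{nl3} and the embedding $\B^0\hookrightarrow L^\infty$, we have $\|a\|_{L^\infty}\lesssim\eta$ and $\|\partial a\|_{L^\infty}\lesssim\mu$.

Subtract the two equations and apply $\Dj$. Then $z=w_j$ solves \eqref{block} with right-hand side $h^{(j)}=J\Dj g+J\binom{\Theta_j}{0}$, where
\[
g=G(V)-G(V')-\binom{(a(V)-a(V'))\cdot\partial V'^1}{0},\qquad\Theta_j=\sum_{\alpha=0}^d[a^\alpha,\Dj]\pal w^1 .
\]
By \eqref{nl2},
\[
|\partial V'^1|_{-1}+|\partial V'^1|_0\lesssim p,\qquad|\partial w^1|_{-1}\lesssim|w|_0 .
\]
The first bound, with \eqref{nl1}, \eqref{prod} and \eqref{comp}, gives $\|g\|_X\lesssim p|w|_0+\eta\|w\|_{\cD}$. The second, with \eqref{comm} and \eqref{comp}, gives
\[
\sumj(1+2^j)\|\Theta_j\|\lesssim(|a|_0+|a|_1)\,|\partial w^1|_{-1}\lesssim p|w|_0 .
\]
Let $F_j$ be the function $F$ of Proposition \ref{prop:block} for the block $w_j$. We have shown that
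\[
\sumj F_j\lesssim p|w|_0+\eta\|w\|_{\cD}+\mu\|w\|_X .
\]
By \eqref{interp}, $p^2\lesssim\eta\mu$, and so
\[
p|w|_0\lesssim\bigl(\eta\|w\|_{\cD}\cdot\mu\|w\|_X\bigr)^{1/2}\le\eta\|w\|_{\cD}+\mu\|w\|_X.
\]

Now multiply the inequality of Proposition \ref{prop:block} by $2^{j(\cd-1)}$ and sum over $j$. The term $\eta\int_s^t\|w\|_{\cD}$ is finite, and is absorbed for small $\eta$. This gives \eqref{diff}. To get \eqref{sup}, take $s=0$ and the supremum over $t$ before summing.
\end{proof}

\begin{propo}\label{prop:lyap}
If $\eta$ is small enough, every small solution on $[0,T]$ satisfies \eqref{lyap} for $0\le s\le t\le T$ and belongs to $\mathcal C([0,T];X_+)$.
\end{propo}

\begin{proof}
The zero function and the translates $V'(t,x)=V(t,x-\epsilon e_k)$ are small solutions. For each of these choices of $V'$ we have $\mu\le2\|V\|_{\cD_+}$.

Taking $V'=0$ gives \eqref{diff} and \eqref{sup} with $w=V$.

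Next take a translate, and divide \eqref{diff} and \eqref{sup} by $\epsilon>0$. Both inequalities are homogeneous of degree one in $w$, so they hold for $w^\epsilon=(V-V')/\epsilon$. By Plancherel's theorem, each component of $\Dj w^\epsilon(t)$ tends in $L^2$ to that of $\Dj\partial_kV(t)$ as $\epsilon\to0$, and its norm never exceeds the norm of the limit. Hence \eqref{diff} and \eqref{sup} hold with $w=\partial_kV$ and $\mu=2\|V\|_{\cD_+}$. Here we use dominated convergence, and Fatou's lemma on the left of \eqref{sup}.

Adding the $d+1$ inequalities \eqref{diff} gives
\[
\cL(V(t))+c\int_s^t\|V\|_{\cD_+}\le\cL(V(s))+2C_*\int_s^t\|V\|_{\cD_+}\|V\|_{X_+}.
\]
This is \eqref{lyap}, with $c/2$ in place of $c$, as soon as $4C_*\eta\le c$.

The $d+1$ inequalities \eqref{sup} show that $\sum_jV_j$ converges in $X_+$ uniformly on $[0,T]$. Each term is continuous in time, and therefore so is $V$.
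\end{proof}

\subsection{Existence and uniqueness}
We now fix $\eta$. By Proposition \ref{prop:lyap}, every small solution satisfies
\begin{equation}\label{unif}
\sup_{[0,T]}\|V\|_{X_+}+\int_0^T\|V\|_{\cD_+}\le C\|V(0)\|_{X_+}.
\end{equation}
Choose $\varepsilon_0\le\eta/2$ with $C\varepsilon_0\le\eta/2$, and let $\|V_0\|_{X_+}\le\varepsilon_0$.

\medbreak\noindent\emph{First step: approximate solutions.}
Take $J=J_m$. On the Banach space $J_m\B^{-1}$, all the norms $|\cdot|_k$ with $k\ge-1$ are bounded by an $m$-dependent multiple of $|\cdot|_{-1}$. By \eqref{nl4}, $\Phi$ is thus a bounded Lipschitz vector field on the open subset $\{\|V\|_{X_+}<\eta\}$ of that space.

Let $V_m$ be its maximal integral curve starting from $J_mV_0$. It is a small solution on each compact interval of existence, so \eqref{unif} keeps it in $\{\|V\|_{X_+}\le\eta/2\}$. Hence $V_m$ is global, and satisfies \eqref{unif} for all $T$.

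\medbreak\noindent\emph{Second step: passing to the limit.}
We use \eqref{unif}, \eqref{nl5} and the embeddings $\B^{-1}\hookrightarrow L^d$, $\B^0\hookrightarrow L^\infty$. They show that
\begin{itemize}
\item $V_m$ is bounded in $L^\infty(\R_+;W^{1,d}\cap L^\infty)$;
\item $\pt V_m$ and $\nabla^2V_m$ are bounded in $L^2(\R_+;L^d)$.
\end{itemize}
By the theorems of Rellich and Ascoli, a subsequence converges to some $V$ in $\mathcal C([0,T];L^2_{loc})$ for every $T$, and almost everywhere. Moreover $V(0)=V_0$. In $L^2_{loc}(\R_+\times\R^d)$, the derivatives $\pt V_m$ and $\nabla^2V_m$ converge weakly, and $\nabla V_m$ converges strongly by interpolation.

In view of \eqref{G}, the nonlinear term
\[
\mathcal G_m=G(V_m)-\binom{a(V_m)\cdot\partial V_m^1}{0}
\]
converges in the sense of distributions to the same expression in $V$. The truncation disappears in the limit, because \eqref{nl3} gives
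\[
\int_0^\infty|(I-J_m)\mathcal G_m|_{-1}\le\frac Cm\int_0^\infty|\mathcal G_m|_0\lesssim\frac1m\int_0^\infty\|V_m\|_{\cD_+}\longrightarrow0 .
\]
Thus $V$ solves \eqref{sysV} almost everywhere.

For each $t$, $V_m(t)$ converges weakly to $V(t)$ in $L^d$, so the dyadic blocks and their derivatives converge pointwise. By Fatou's lemma, $\|V(t)\|_{X_+}\le\eta/2$ for all $t$, and $\int_0^\infty\|V\|_{\cD_+}<\infty$. Hence $V$ is a small solution for $J=I$ on every $[0,T]$. Proposition \ref{prop:lyap} gives $V\in E$ and \eqref{lyap}, and \eqref{bound} follows.

\medbreak\noindent\emph{Third step: uniqueness.}
Let $V'\in E$ be any solution with the same data, and let $T_*$ be the supremum of the times up to which $V'=V$. Suppose that $T_*<\infty$. Then $\|V'\|_{X_+}\le\eta/2$ on $[0,T_*]$. By continuity, $V'$ is a small solution on $[0,T]$ for some $T>T_*$. Inequality \eqref{diff} gives
\[
\|(V-V')(t)\|_X\lesssim\int_0^t\mu\,\|V-V'\|_X\qquad(0\le t\le T),
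\]
with $\mu$ integrable. By Gronwall's lemma, $V'=V$ on $[0,T]$, which is a contradiction. This completes the proof of Theorem \ref{thm}.\qed

\section{Application to compressible fluids}\label{sec:fluid}

The MHD system, which contains the Navier--Stokes--Fourier system, is put in the form \eqref{sys} in \cite[Section 5]{AD}. The density is the only undiffused unknown, so $n_1=1$. In that case $A_{11}$ is a scalar, $K=M$, and (SK) reduces to $A_{21}(\omega)\ne0$.

At the reference state, let $\varrho$ be the density, $\gamma^2>0$ the derivative of the pressure with respect to the density, and $\nu>0$ the longitudinal viscosity. After normalization, the velocity component of $A_{21}(\omega)$ is $\gamma\omega$ and the other components vanish. This vector is an eigenvector of the symmetric matrix $Z(\omega)$, with eigenvalue $\nu/\varrho$. So (SK) holds and $K=\varrho\gamma^2/\nu$.

If $b$ and $u$ are the density and velocity components of $z$, the term of $H_j(z)$ that involves $R$ is
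\[
2\delta\,\frac{\varrho\gamma}{\nu}\,\bigl\langle u,\,4^j|D|^{-2}\nabla b\bigr\rangle .
\]
The multiplier $4^j|D|^{-2}$ has size one on $\mathcal C_j$, and we recognize the coupling between velocity and density gradient used in \cite{D}.

\appendix
\section{Inequalities in Besov spaces}

We use the homogeneous Littlewood--Paley decomposition and Besov spaces of \cite[Chapter 2]{BCD}, where the following facts can be found. The spaces $\B^{-1}$ and $\B^0$ are complete. Bernstein's inequalities give $|\nabla z|_k\simeq|z|_{k+1}$ and, for $d\ge2$, the embeddings $\B^{-1}\hookrightarrow L^d$ and $\B^0\hookrightarrow L^\infty$. For $d\ge2$, we have the product law
\begin{equation}\label{prod}
|uz|_k\le C|u|_0|z|_k,\qquad k=-1,0.
\end{equation}
If $\tau$ is smooth near $0$ and $|V|_0$ is small, then $|\tau(V)-\tau(0)|_0\lesssim|V|_0$. Combining this with \eqref{prod}, Taylor's formula and the chain rule gives, for $|V|_0$ and $|V'|_0$ small and $k=-1,0$,
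\begin{equation}\label{comp}
|\tau(V)z|_k\lesssim|z|_k,\qquad|\tau(V)-\tau(V')|_0\lesssim|V-V'|_0,\qquad|\tau(V)-\tau(0)|_1\lesssim|V|_1 .
\end{equation}

Finally, we use the standard commutator bounds
\begin{equation}\label{comm}
\sum_{j\in\mathbb Z}2^{j(\cd-1+k)}\bigl\|[a,\Dj]z\bigr\|\le C|a|_k|z|_{-1},\qquad k=0,1,
\end{equation}
for $a\in\B^0\cap\B^1$ and $z\in\B^{-1}$. We recall their proof. For $k=0$, estimate the two terms of the commutator separately, using \eqref{prod}. For $k=1$, write $a=b+\sum_{l\ge j-2}a_l$ with $b=\sum_{l<j-2}a_l$. Spectral localization and the mean value theorem, applied in the convolution that defines $\Dj$, give
\[
\bigl\|[b,\Dj]z\bigr\|\le C2^{-j}\|\nabla b\|_{L^\infty}\sum_{|q-j|\le3}\|z_q\|,\qquad\|\nabla b\|_{L^\infty}\le C|a|_1 .
\]
For $l\ge j-2$, only the blocks $z_q$ with $q\le l+4$ contribute, so that
\[
\bigl\|[a_l,\Dj]z\bigr\|\le C\|a_l\|\sum_{q\le l+4}\|z_q\|_{L^\infty}\le C2^l\|a_l\|\,|z|_{-1}.
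\]
Multiplying by $2^{jd/2}$ and summing over $j$ and $l\ge j-2$ gives \eqref{comm}.

\end{document}
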